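\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb{B}_n}
\newcommand{\U}{\mathcal{U}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Sharp Estimates for Inverses of Drury--Arveson Multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the problem of norm-controlled inversion in the multiplier algebra of the Drury--Arveson space on the ball $\B$. If $f$ has multiplier norm at most one and $|f|\ge\delta$, then the largest possible multiplier norm of $1/f$ has order $\delta^{-2}$ for $2\le n\le6$, order $\delta^{-2}\sqrt{\log(1/\delta)}$ for $n=7$, and order $\delta^{-(n+1)/4}$ for $n\ge8$. Earlier arguments give an exponent of about $n/2$. The proof combines Carleson measure estimates with a stopping time argument based on the boundary zeros of polynomials that do not vanish in the Siegel domain. It also gives the exact order for the multiplier algebras of Besov--Sobolev spaces.
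\end{abstract}

\maketitle

\section{Introduction}

Carleson's corona theorem of 1962 \cite{Car} comes with an estimate: the solutions of the B\'ezout equation in $H^\infty(\mathbb D)$ are bounded in terms of the lower bound $\delta$ of the data. For a single function the best bound is $1/\delta$. In an algebra whose norm involves smoothness, even this case is not obvious. Given a Banach algebra $A$ of functions, put
\[
c(\delta,A)=\sup\{\|1/f\|_A:\ \|f\|_A\le1,\ \inf|f|\ge\delta\}.
\]
The problem of norm-controlled inversion, studied systematically by Nikolski \cite{Nik}, is to decide whether $c(\delta,A)$ is finite and to find its growth as $\delta\to0$.

We consider this problem for the multiplier algebra of the Drury--Arveson space $H^2_n$, the Hilbert space on the unit ball $\B\subset\mathbb C^n$ with kernel $(1-\langle z,w\rangle)^{-1}$. Finiteness follows from the corona theorem of Costea, Sawyer and Wick \cite{CSW}. Direct proofs of the one-function case were later found by Fang and Xia \cite{FX}, Richter and Sunkes \cite{RS}, and Cao, He and Zhu \cite{CHZhu}. Differentiating a quotient $N$ times, as in \cite{CHZhu}, gives the bound $C\delta^{-N-1}$ for any integer $N>(n-1)/2$. To our knowledge the true order has not been determined for any $n\ge4$.

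The closest work is that of Cao, He and Zhang \cite{CHZ} on the Hilbert space norm. They prove that $\|1/f\|_{H^2_n}\le C\delta^{-2}\|f\|_{H^2_n}$ for $n\le6$, and that for $n\ge7$ the reciprocal of a function in $H^2_n$ that is bounded below need not belong to $H^2_n$. Our main result gives the exact order of the multiplier norm in every dimension.

\begin{theorem}\label{DA}
For $0<\delta\le\frac12$, with constants depending only on $n$,
\[
c(\delta,\operatorname{Mult}H^2_n)\approx
\begin{cases}
\delta^{-2},&2\le n\le6,\\
\delta^{-2}\sqrt{\log(1/\delta)},&n=7,\\
\delta^{-(n+1)/4},&n\ge8.
\end{cases}
\]
\end{theorem}

Let $B_{p,s}$ be the holomorphic Besov--Sobolev space of smoothness $s$ on $\B$, denoted $B_p^{n/p-s}$ in \cite{CSW}. Since $H^2_n=B_{2,(n-1)/2}$ with equivalent norms, Theorem \ref{DA} is a special case of the next result. Throughout we put
\[
\kappa=\tfrac{n+1}2 .
\]

\begin{theorem}\label{main}
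Let $n\ge1$, $1<p<\infty$ and $s>0$. For $0<\delta\le\frac12$, with constants depending only on $n,p,s$,
\[
c(\delta,\operatorname{Mult}B_{p,s})\approx
\begin{cases}
\delta^{-2},&s<1+\kappa/p,\\
\delta^{-2}(\log(1/\delta))^{1-1/p},&s=1+\kappa/p,\\
\delta^{-1-s+\kappa/p},&s>1+\kappa/p.
\end{cases}
\]
\end{theorem}

We compare $f$ with its Taylor polynomial on each Whitney box. The errors form a Carleson measure. Where the error is relatively small, $f$ resembles a polynomial without zeros in the Siegel domain, and the boundary zeros of such a polynomial have nonisotropic codimension at least $\kappa$.

Rescaling to zero-free polynomials, and a logarithmically corrected example at the critical index, are ideas used in \cite{CHZ}. The index $1+\kappa/p$ plays the role that $1+1/p$ has for superposition operators on real Sobolev spaces \cite{BM}. To reach the exact order at and above this index we need a stopping time argument that loses nothing over long ranges of scales. We do not address the optimal constant for several generators.

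\section{Preliminaries}

Fix $n,p,s$ as in Theorem \ref{main} and an integer $m>2s+2$. The letter $C$ denotes constants depending only on $n,p,s$. The constants in $\lesssim$ and $\approx$ may also depend on auxiliary parameters $E,\varepsilon,\eta$, which will themselves be chosen in terms of $n,p,s$.

\subsection{Besov--Sobolev spaces and multipliers}

For real $\sigma$, the space $B_{p,\sigma}$ consists of the holomorphic $h$ with
\[
\|h\|_{p,\sigma}^p=\sum_{|I|\le k}\int_{\B}|\partial^Ih|^p(1-|z|)^{(k-\sigma)p-1}dV<\infty ,
\]
where $k>\sigma$ is a nonnegative integer. We use the following standard facts \cite{ZZ}. Different $k$ give equivalent norms, $\partial^I$ maps $B_{p,\sigma}$ boundedly to $B_{p,\sigma-|I|}$, and the spaces form a complex interpolation scale in $\sigma$. We write $\|f\|_M$ for the multiplier norm on $B_{p,s}$; it dominates $\|f\|_\infty$.

\begin{lemma}\label{basic}
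We have
\[
\sum_{|I|\le m}\int_{\B}|h\,\partial^If|^p(1-|z|)^{(m-s)p-1}dV\le C\|f\|_M^p\|h\|_{p,s}^p.
\]
\end{lemma}

\begin{proof}
Bounded functions multiply $B_{p,\sigma}$ for $\sigma<0$. By interpolation $f$ multiplies $B_{p,\sigma}$ for every $\sigma\le s$. Hence every term of
\[
h\,\partial^If=\sum_{J\le I}(-1)^{|J|}\binom IJ\partial^{I-J}(f\,\partial^Jh)
\]
has norm at most $C\|f\|_M\|h\|_{p,s}$ in $B_{p,s-m}$.
\end{proof}

\subsection{The Siegel domain and local Taylor polynomials}

Let
\[
\U=\{(u,w)\in\mathbb C^{n-1}\times\mathbb C:\ \rho=\re w-|u|^2>0\},\qquad o=(0,1).
\]
We identify functions on $\B$ with functions on $\U$ through the Cayley map $(u,w)\mapsto(2u,1-w)/(1+w)$. This map is biholomorphic near $\overline\U$, and $1-|z|\approx\rho$ on bounded subsets of $\U$. For $x=(u_x,w_x)\in\partial\U$ and $t>0$ put
\[
\tau_{x,t}(u,w)=\big(u_x+\sqrt t\,u,\ w_x+2\sqrt t\,\overline{u_x}\cdot u+tw\big).
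\]
These affine automorphisms of $\U$ form a group. The map $\tau_{x,t}$ multiplies by $t$ both $\rho$ and the quasi-metric
\[
d(x,y)=|w_y-w_x-2\overline{u_x}\cdot(u_y-u_x)|\ge|u_y-u_x|^2
\]
on $\partial\U$. A $d$-ball of radius $r$ has measure comparable to $r^n$.

Take a system of dyadic cubes on $(\partial\U,d)$ \cite{HK}. Thus, for some $\vartheta\in(0,1)$, the generations are nested partitions, and a cube $Q$ of generation $j$ lies between two balls with center $x_Q$ and radii comparable to $r_Q=\vartheta^j$. From now on all cubes are subcubes of one cube $Q_0$ of generation zero. The \emph{depth} of $R$ in $Q\supseteq R$ is the difference of their generations. Put
\[
\tau_Q=\tau_{x_Q,r_Q},\qquad \tau_{QR}=\tau_Q^{-1}\tau_R,\qquad
T_Q=\{x+(0,t):x\in Q,\ \vartheta r_Q<t\le r_Q\}.
\]
All the sets $\tau_Q^{-1}(Q)$ lie in one compact set $X_0\subset\partial\U$. Fix a compact convex $E_0\subset\U$ whose interior contains $X_0+\{0\}\times[\vartheta,1]$, and hence $o$ and every $\tau_Q^{-1}(T_Q)$.

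Let $\mathcal P$ be the space of holomorphic polynomials of degree less than $m$. Give each $u_j$ weight one and $w$ weight two. For $P\in\mathcal P$ let $\|P\|=\sup_{E_0}|P|$, let $\osc P=\|P-P(o)\|$, and let $[P]$ be the norm of the sum of the terms of $P$ of weight at least two. If $\tau=\tau_{x,t}$ with $x\in X_0$ and $t\le1$, then
\begin{equation}\label{scale}
\|P\circ\tau\|\le C\|P\|,\qquad \osc(P\circ\tau)\le C\sqrt t\,\osc P,\qquad [P\circ\tau]\le Ct[P].
\end{equation}
The last inequality holds because $\tau$ preserves the polynomials of weight at most one. A \emph{model} is a polynomial $G=w-q(u)$, where $q$ is a holomorphic quadratic form with $|q(u)|\le|u|^2$. For a model, $[G\circ\tau_{x,t}-tG]=0$.

For $g$ holomorphic in $\U$, let $g_Q=g\circ\tau_Q$ and let $P_Qg\in\mathcal P$ be the Taylor polynomial of $g_Q$ at $o$. Given a compact convex set $E$ with $E_0\subset E\subset\U$, put
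\[
a_Q(g)=a_Q^E(g)=\sup_E|g_Q-P_Qg|.
\]
By Cauchy's estimates,
\begin{equation}\label{step}
\|P_Rg-P_Qg\circ\tau_{QR}\|\le Ca_Q(g)\qquad\text{whenever }\tau_{QR}(E_0)\subset E.
\end{equation}
We always take $E$ so large that this applies when $R$ is a child of $Q$. Telescoping then gives, for all $R\subseteq Q$,
\begin{equation}\label{tele}
P_Rg=P_Qg\circ\tau_{QR}+\sum_{R\subsetneq S\subseteq Q}\pi_S\circ\tau_{SR},
\qquad \pi_S\in\mathcal P,\quad\|\pi_S\|\le Ca_S(g).
\end{equation}

\subsection{Zero-free polynomials}

Let $\Sigma$ be the set of $P\in\mathcal P$ with $\|P\|=1$ that have no zeros in $\U$. It is compact by Hurwitz's theorem, so its members are uniformly bounded below on $E_0$.

\begin{lemma}\label{stable}
\begin{enumerate}
\item[(a)] Given $\varepsilon_1>0$, the following holds for $E$ large and $\varepsilon$ small. If $P\in\mathcal P$, $\|P\|=1$, and $P$ is within $\varepsilon$ on $E$ of a zero-free holomorphic function on $\U$, then $\operatorname{dist}(P,\Sigma)<\varepsilon_1$.
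\item[(b)] If $P\in\Sigma$ vanishes at $x\in\partial\U$, then the terms of $P\circ\tau_{x,1}$ of weight at most two add up to $\partial_wP(x)\,G$ for a model $G$.
\item[(c)] If $P\in\Sigma$, its zero set in $(\partial\U,d)$ has Hausdorff dimension at most $(n-1)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from compactness and Hurwitz's theorem.

For (b), the nonzero homogeneous part of $P\circ\tau_{x,1}$ of lowest weight $j$ is the limit of $t^{-j/2}P\circ\tau_{x,t}$ as $t\to0$. So it has no zeros in $\U$, and in particular it is nonzero at $o$. This excludes $j=1$. If $j=2$, this part is a nonzero multiple of $w-q(u)$ with $\re q(u)\le|u|^2$, which is a model.

For (c), let $Z_k$ be the set of boundary points where $P$ vanishes to order exactly $k$ in $w$. The sets $Z_k$, $1\le k<m$, cover the boundary zeros. Near a point of $Z_k$, the zero set of $\partial_w^{k-1}P$ is a holomorphic graph $w=\phi(u)$. The Gauss--Lucas theorem gives $v(u)=|u|^2-\re\phi(u)\ge0$. At nearby points of $Z_k$ we have $v=0$, hence $\nabla v=0$, that is, $\phi'(u)=2\bar u$. By Taylor's formula, $d(x,y)=O(|u_x-u_y|^2)$ for two such points.

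The real Hessian of $\re\phi$ has eigenvalues in pairs of opposite sign. So the Hessian of $v$ has rank at least $n-1$, and $\{\nabla v=0\}$ lies locally in a submanifold of real dimension $n-1$. This proves (c).
\end{proof}

\section{Carleson Measures and a Stopping Time Estimate}

In this section $\|f\|_M\le1$, $|f|\ge\delta$ and $\|h\|_{p,s}=1$. Put
\[
M_Q=\|P_Qf\|,\qquad H_Q=\|P_Qh\|,\qquad
\omega_Q=\frac{\osc P_Qf}{M_Q},\qquad \alpha_Q=\frac{a_Q(f)}{M_Q}.
\]
Then $\delta\le M_Q\le C$, $\omega_Q\le2$ and $a_Q(f)\lesssim1$. All errors will be charged to
\[
K_Q=r_Q^{n-sp}\big(a_Q(f)^pH_Q^p+a_Q(h)^p\big).
\]
The next lemma is a discrete form of the Carleson measure estimates for multipliers in \cite{OF} and \cite{CSW}.

\begin{lemma}\label{carleson}
For every $E$ we have $\sum_QK_Q\lesssim1$.
\end{lemma}

\begin{proof}
Let $L=2+\max_{X_0}|u|$ and $w_1=L^2+2$. We may enlarge $E$ to contain $\{|u|\le L,\ |w-w_1|\le1\}$. Let $R$ have depth $k$ in $Q$, with $k$ so large that $|u|\le L-1$ and $|w|\le C$ on $\tau_{QR}(E)$. Let $E'\subset\U$ be a compact convex set containing $E$ and all these sets $\tau_{QR}(E)$, and put $\nu_Q(g)=\sup_{E'}|\partial_w^mg_Q|$.

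Let $F=g_Q-P_Qg$, and let $F_0$ be its Taylor polynomial of degree $m-1$ in the single variable $w$ at $w_1$. The coefficients of $F_0$ are holomorphic in $u$ and bounded by $a_Q(g)$ for $|u|\le L$. The linear part of $\tau_{QR}$ has norm at most $C\vartheta^{k/2}$, so $|\nabla^m(F_0\circ\tau_{QR})|\le C\vartheta^{km/2}a_Q(g)$ on $E$. Also $|F-F_0|\le C\nu_Q(g)$ on $\tau_{QR}(E)$. Hence
\begin{equation}\label{rec}
a_R(g)\le C_E\big(\vartheta^{km/2}a_Q(g)+\nu_Q(g)\big),
\end{equation}
with $C_E$ independent of $k$. Summing over the $R$ of depth $k$ in $Q$ gives
\begin{equation}\label{count0}
\sum_Rr_R^{n-sp}\le C\vartheta^{-ksp}r_Q^{n-sp}.
\end{equation}

For any compact $E''\subset\U$, the sets $\tau_Q(E'')$ have bounded overlap and bounded union. The submean inequality and Lemma \ref{basic} therefore give
\begin{equation}\label{normal}
\sum_Qr_Q^{n-sp}\sup_{E''}\big(|\partial_w^mh_Q|^p+|h_Q\,\partial_w^mf_Q|^p\big)\lesssim1.
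\end{equation}
Let $\sigma_j$ be the sum of $r_Q^{n-sp}a_Q(h)^p$ over generation $j$. Since $m>2s$, for a fixed large $k$ the last three estimates give $\sigma_{j+k}\le\frac12\sigma_j+b_j$ with $\sum b_j\lesssim1$. Thus $\sum\sigma_j\lesssim1$, for every $E$.

Now take $E''$ to be a compact convex neighborhood of $E'$. For $P\in\mathcal P$ and $F$ holomorphic we have the classical division inequality
\[
\|P\|\sup_{E'}|F|\lesssim\sup_{E''}|PF|.
\]
Indeed, by compactness each point of $E'$ is the center of an analytic disc in $E''$ on whose boundary $|P|\gtrsim\|P\|$. Since $|\partial_w^mf_Q|\lesssim1$ on $E''$, it follows that
\[
\nu_Q(f)H_Q\lesssim\sup_{E''}|h_Q\,\partial_w^mf_Q|+a_Q^{E''}(h).
\]
Also $H_R\le C(H_Q+a_Q^{E''}(h))$ by \eqref{step}. With \eqref{rec} this gives
\[
a_R(f)H_R\le CC_E\vartheta^{km/2}a_Q(f)H_Q
+C_{E,k}\Big(\sup_{E''}|h_Q\,\partial_w^mf_Q|+a_Q^{E''}(h)\Big).
\]
The same summation over generations finishes the proof.
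\end{proof}

Put
\[
\beta_0=sp-\kappa,\qquad\beta=\max(p,\beta_0),\qquad\Phi_Q=r_Q^{n-sp}M_Q^\beta H_Q^p.
\]
Note that $n-sp+\beta_0=(n-1)/2$. With $\chi(x)=\min(x,1/x)^{p+\beta}$, define for $\lambda>0$
\[
e_\lambda(Q)=\omega_Q^{mp}\,\chi(M_Q/\lambda)\,\Phi_Q.
\]
Let $\Lambda=(\log(1/\delta))^{p-1}$ if $\beta_0=p$, and $\Lambda=1$ otherwise. The rest of this section proves the following estimate.

\begin{proposition}\label{key}
$\displaystyle\sup_{\lambda>0}\sum_Qe_\lambda(Q)\le C\Lambda$.
\end{proposition}

Given small $\eta,\varepsilon>0$, we call a cube $Q$
\begin{itemize}
\item \emph{light} if $\alpha_Q\le\varepsilon$, and \emph{heavy} otherwise;
\item \emph{flat} if $[P_Qf]\le\eta M_Q$;
\item \emph{simple} if $[P_Qf-cG]\le\eta|c|$ for some model $G$ and some $c\ne0$.
\end{itemize}
We choose $\eta$ small first. Each lemma below then holds for all sufficiently large $E$ and all sufficiently small $\varepsilon$. By Lemma \ref{stable}(a), these choices make $P_Qf/M_Q$ as close to $\Sigma$ as we please for all light $Q$.

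If $R$ is a child of $Q$, then \eqref{step} and $\beta\ge p$ give
\begin{equation}\label{child}
\Phi_R\lesssim\Phi_Q+K_Q,\qquad\text{while}\quad\Phi_Q\lesssim K_Q\ \text{ if $Q$ is heavy}.
\end{equation}

\subsection{Splitting a light cube}

\begin{lemma}\label{split}
Given $\theta>0$, there is $k=k(\theta,\eta)$ such that every light cube $Q$ has a partition into proper subcubes of depth at most $k$ with the following property. Apart from a subfamily $\mathcal Z(Q)$ satisfying
\[
\sum_{R\in\mathcal Z(Q)}r_R^{n-sp}M_R^\beta\le\theta\,r_Q^{n-sp}M_Q^\beta,
\]
all members are flat if $\beta>\beta_0$, and all are flat or simple if $\beta=\beta_0$.
\end{lemma}

\begin{proof}
Fix $P\in\Sigma$, and suppose first that $P_Rf=M_Q\,P\circ\tau_{QR}$ for all $R\subseteq Q$. If $\beta>\beta_0$, put $Z=X_0\cap\{P=0\}$ and $\mu=1$. If $\beta=\beta_0$, put $Z=X_0\cap\{P=\partial_wP=0\}$ and $\mu=3/2$. By Lemma \ref{stable}(b), $\|P\circ\tau_{x,t}\|\le Ct^\mu$ for $x\in Z$ and $t\le1$. In both cases
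\[
\gamma=n-sp+\mu\beta>(n-1)/2.
\]
By Lemma \ref{stable}(c), $Z$ is covered by finitely many open balls $B_i$ centered on $Z$, whose radii $t_i$ are positive powers of $\vartheta$, with $\sum t_i^\gamma$ arbitrarily small.

Consider the cubes $R\subset Q$ such that, for some $i$, $r_R=t_ir_Q$ and $\tau_Q^{-1}(R)$ meets $B_i$. Let $\mathcal Z(Q)$ consist of the maximal ones. Each $i$ contributes at most $C$ cubes, and they have $M_R\le Ct_i^\mu M_Q$. So we obtain the required bound with $\theta/2$.

Divide the rest of $Q$ into cubes $R$ of a large depth $k$. For these $\tau_{QR}=\tau_{x,t}$, where $t=\vartheta^k$ and $x$ lies in the compact set $X_1=X_0\setminus\bigcup B_i$. If $|P(x)|\ge\sqrt t$, then $[P\circ\tau_{x,t}]\le C\sqrt t\,\|P\circ\tau_{x,t}\|$. For large $k$ this is the only case when $\beta>\beta_0$.

Otherwise $x$ is within $o(1)$ of a zero $x_0\in X_1$ of $P$, uniformly as $k\to\infty$. At such zeros $|\partial_wP(x_0)|$ is bounded below, and Lemma \ref{stable}(b) gives
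\[
[P\circ\tau_{x,t}-t\,\partial_wP(x_0)G]=o(t)
\]
for a model $G$. So for large $k$ every such $R$ is flat or simple, with $\eta/2$ in place of $\eta$.

These conclusions persist, with $\theta$ and $\eta$, if we only know that $\|P_Rf/M_Q-P\circ\tau_{QR}\|\le\varepsilon_P$ for depths at most $k$. Here $k$ and $\varepsilon_P>0$ depend on $P$ but not on $Q$. Since $\Sigma$ is compact, finitely many $P$ suffice, and Lemma \ref{stable}(a), \eqref{scale} and \eqref{step} complete the proof.
\end{proof}

\subsection{Flat cubes}

Let $\mathcal F(Q)$ be the family of $R\subseteq Q$ such that every $S$ with $R\subsetneq S\subseteq Q$ is light.

\begin{lemma}\label{flat}
If $Q$ is flat, then $\sum_{\mathcal F(Q)}e_\lambda(R)\lesssim e_\lambda(Q)+\sum_{\mathcal F(Q)}K_R$.
\end{lemma}

\begin{proof}
We may assume that $Q$ is light. A polynomial in $\Sigma$ with $[P]=0$ is an affine function of $u$ without zeros, hence constant. By compactness, $\omega_Q\le\omega_0$ for any prescribed $\omega_0$, provided $\eta$ is small.

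Let $S\in\mathcal F(Q)$ satisfy $\omega_S\le\omega_0$, and let $R\in\mathcal F(Q)$ have depth $j\le k_0$ in $S$. If $\omega_0$ and $k_0\varepsilon$ are small, then \eqref{scale}, \eqref{tele} and induction on $j$ give
\[
\tfrac12M_S\le M_R\le2M_S,\qquad
\omega_R\le C\vartheta^{j/2}\omega_S+C\sum_{R\subsetneq B\subseteq S}\alpha_B.
\]
For each $B$ in this sum we also have $H_R\le CH_B+C\sum_{R\subsetneq B'\subseteq B}a_{B'}(h)$ and $M_B^\beta\alpha_B^{mp}\le Ca_B(f)^p$. Summing over the $R$ of depth $j$ with \eqref{count0}, we get
\[
\sum_Re_\lambda(R)\le C\vartheta^{j(m/2-s)p}e_\lambda(S)+C_{k_0}\sum_BK_B,
\]
where $B$ now runs over the cubes of $\mathcal F(Q)$ of depth less than $k_0$ in $S$.

Choose $k_0$ large and then $\varepsilon$ small, so that for $j=k_0$ the first coefficient is at most $1/2$ and $\omega_R\le\omega_0$. Iterating in steps of $k_0$ generations proves the lemma.
\end{proof}

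\subsection{Simple cubes}

Here $\beta=\beta_0$. Fix $\xi\in[0,\varepsilon)$, and call a cube $Q$ \emph{marked} if the interval
\[
\Big(\sum_{S\supsetneq Q}\alpha_S,\ \sum_{S\supseteq Q}\alpha_S\Big]
\]
meets $\xi+\varepsilon\mathbb Z$. Along a chain of consecutive unmarked cubes the sum of the $\alpha_S$ is less than $\varepsilon$. If $\xi$ is uniformly distributed, then $Q$ is marked with probability at most $\alpha_Q/\varepsilon$.

Let $\mathcal G(Q)$ be the family of $R\subseteq Q$ such that every $S$ with $R\subsetneq S\subseteq Q$ is unmarked and not flat.

\begin{lemma}\label{simple}
If $Q$ is simple and not flat, then $\sum_{\mathcal G(Q)}e_\lambda(R)\lesssim\Phi_Q+\sum_{\mathcal G(Q)}K_R$.
\end{lemma}

\begin{proof}
Let $c$ and $G=w-q(u)$ be as in the definition of a simple cube, and write $t_R=r_R/r_Q$. We claim that
\begin{equation}\label{model}
[P_Rf-ct_RG]\le C\eta|c|t_R,\qquad R\in\mathcal G(Q).
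\end{equation}
If this holds for a cube $S$ that is not flat, then $M_S\le C|c|t_S/\eta$, since $\eta$ is small. So if it holds for the proper ancestors of $R$, then \eqref{scale} and \eqref{tele} bound its left side by
\[
C\eta|c|t_R+C\eta^{-1}|c|t_R\sum_{R\subsetneq S\subseteq Q}\alpha_S .
\]
This proves \eqref{model} by induction when $\varepsilon/\eta^2$ is small. It follows that $M_R\approx|c|t_R$ on $\mathcal G(Q)$; for flat $R$ the upper bound comes from its parent.

We next show that, for $R\in\mathcal G(Q)$ and $t\le t_R$,
\begin{equation}\label{count}
\#\{S\in\mathcal G(Q):S\subseteq R,\ t_S=t\}\lesssim(t_R/t)^{(n-1)/2}.
\end{equation}
Passing to parents, it suffices to count cubes that are not flat. Let $S,S'$ be two of them, and suppose that $d(x_S,x_{S'})$ exceeds a large multiple of $\eta^{-4}r_S$. Choose ancestors $A\supset S$ and $A'\supset S'$ in $Q$, of the same generation, with
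\[
C^{-1}r_A\le d(x_S,x_{S'})\le Cr_A .
\]
Then $r_S\le\eta^4r_A$.

Write $\tau_{AS}=\tau_{y,1}\tau_{0,r_S/r_A}$, and compare the terms of weight $j=0,1$ in \eqref{tele} for the pair $S\subset A$. The weight $j$ part of $P_Af\circ\tau_{y,1}$ has norm at most
\[
CM_S\Big(\frac{r_A}{r_S}\Big)^{j/2}
+C\sum_{S\subsetneq B\subseteq A}a_B(f)\Big(\frac{r_A}{r_B}\Big)^{j/2}\le C\eta|c|t_A,
\]
because $M_S\le C|c|t_S/\eta$ and $a_B(f)\le C\eta|c|t_B$. Together with \eqref{model} this gives
\[
\|P_Af\circ\tau_{y,1}-ct_AG\|\le C\eta|c|t_A,
\]
and the same holds for the pair $S'\subset A'$.

Evaluate $P_Af\circ\tau_A^{-1}$ and $P_{A'}f\circ\tau_{A'}^{-1}$ at $x_{S'}$. For large $E$, \eqref{step} shows that the two values differ by at most $Ca_A(f)\le C\eta|c|t_A$. Up to errors of this size they are $ct_AG(u,w)$ and $ct_AG(0)=0$, where $(u,w)=\tau_{x_S,r_A}^{-1}(x_{S'})$. Thus
\[
|w-q(u)|\le C\eta,\qquad|w|\ge C^{-1},\qquad\re w=|u|^2\ge|q(u)|.
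\]
For small $\eta$ these imply $\re q(u)\ge C^{-1}$.

The eigenvalues of the real quadratic form $\re q$ lie in $[-1,1]$ and come in pairs of opposite sign. So there is a real orthogonal projection $\Pi$ of rank $n-1$, depending only on $q$, with $\re q(u)\le|\Pi u|^2$. Since $u=(u_{x_{S'}}-u_{x_S})/\sqrt{r_A}$, we have proved that for all pairs being counted,
\[
d(x_S,x_{S'})\lesssim|\Pi u_{x_S}-\Pi u_{x_{S'}}|^2+r_S .
\]
The points $\Pi u_{x_S}$ lie in a ball of radius $C\sqrt{r_R}$ in $\mathbb R^{n-1}$, and each ball of radius $\sqrt{r_S}$ accounts for a bounded number of cubes. This proves \eqref{count}.

Since $n-sp+\beta=(n-1)/2$, and the sum of $\chi$ over a geometric progression of ratio $\vartheta$ is bounded, \eqref{count} gives
\begin{equation}\label{mass}
\sum_{S\in\mathcal G(Q),\ S\subseteq R}r_S^{n-sp}M_S^\beta\chi(M_S/\lambda)\lesssim r_R^{n-sp}(|c|t_R)^\beta .
\end{equation}
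By \eqref{tele} and H\"older's inequality,
\[
H_S^p\lesssim H_Q^p+\sum_{S\subsetneq R\subseteq Q}t_R^{-\beta}a_R(h)^p .
\]
Insert this in $\sum e_\lambda(S)$, change the order of summation, and use \eqref{mass} and $|c|\approx M_Q\le C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We partition the cubes into trees, starting with the root $Q_0$. If a root $Q$ is heavy, its tree is $\mathcal T(Q)=\{Q\}$. If it is light, take the partition of Lemma \ref{split}, and let $\mathcal T(Q)$ consist of
\begin{itemize}
\item the subcubes of $Q$ that strictly contain a member of the partition;
\item the family $\mathcal F(R)$, for each flat member $R\notin\mathcal Z(Q)$;
\item for each other member $R\notin\mathcal Z(Q)$, the family $\mathcal G(R)$ together with $\mathcal F(S)$ for all flat $S\in\mathcal G(R)$.
\end{itemize}
The \emph{successors} of $Q$ are the maximal subcubes of $Q$ not in $\mathcal T(Q)$. They are the next roots.

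For a light $Q$ and $R$ of depth at most $k$, \eqref{step} gives $M_R\le CM_Q$ and $H_R\le C(H_Q+a_Q(h))$. Hence Lemmas \ref{flat} and \ref{simple} give, for every root,
\begin{equation}\label{T1}
\sum_{\mathcal T(Q)}e_\lambda(R)\lesssim\Phi_Q+\sum_{\mathcal T(Q)}K_R .
\end{equation}
If $\theta$ is small, the same bounds give
\begin{equation}\label{T2}
\sum_{\mathcal Z(Q)}\Phi_R\le\tfrac12\Phi_Q+CK_Q .
\end{equation}
Every successor outside $\mathcal Z(Q)$ is a child of a heavy cube, or a child of a marked cube that is not flat. The second case arises only if $\beta=\beta_0$.

Now restrict all sums to the first $J$ generations, so that $Y=\sup_\lambda\sum e_\lambda(Q)$ is finite. Note that $Y$ does not depend on $\xi$. Let $W(\xi)$ be the sum of $\Phi_Q$ over the marked cubes that are not flat if $\beta=\beta_0$, and let $W=0$ otherwise. By \eqref{child}, \eqref{T2} and Lemma \ref{carleson}, the sum of $\Phi_Q$ over all roots is $\lesssim1+W(\xi)$. Then \eqref{T1} gives
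\[
Y\lesssim1+W(\xi).
\]
This finishes the proof if $\beta>\beta_0$.

If $\beta=\beta_0$, we average over $\xi$. A cube that is not flat has $\omega_Q\gtrsim1$. With $b=(\beta-p)/(p-1)$, H\"older's inequality gives
\[
\mathbb E\,W\lesssim\sum_{Q\text{ not flat}}\alpha_Q\Phi_Q
\lesssim\Big(\sum_Q\omega_Q^{mp}M_Q^b\Phi_Q\Big)^{1-1/p}\Big(\sum_QK_Q\Big)^{1/p}.
\]
The cubes with $\lambda\le M_Q<2\lambda$ contribute $\lesssim\lambda^bY$ to the first sum on the right. Summing over dyadic $\lambda$ between $\delta$ and $C$ bounds that sum by a constant times $\Lambda^{1/(p-1)}Y$. Thus $Y\lesssim1+\Lambda^{1/p}Y^{1-1/p}$, and so $Y\lesssim\Lambda$. Let $J\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The upper bound}

With $f$ and $h$ as in the previous section, we must show that
\begin{equation}\label{goal}
\|h/f\|_{p,s}^p\lesssim\Lambda\,\delta^{-p-\beta}.
\end{equation}
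If $Q$ is light, then $|f_Q|\approx M_Q$ on $E_0$ by Lemma \ref{stable}(a). Put $c=f_Q(o)$ and
\[
F_Q=\frac1c\sum_{j<m}\Big(1-\frac{P_Qf}c\Big)^j .
\]
Comparing with the identity $1/f_Q=c^{-1}\sum_{j<m}(1-f_Q/c)^j+(1-f_Q/c)^m/f_Q$, we find
\[
|1/f_Q-F_Q|\lesssim\omega_Q^m/M_Q+\delta^{-2}a_Q(f)\qquad\text{on }E_0 .
\]
If $Q$ is heavy, the same bound holds with $F_Q=0$, since $\delta^{-1}\le\delta^{-2}M_Q\lesssim\delta^{-2}a_Q(f)$.

The polynomial $F_QP_Qh$ has degree less than $m^2$. So for each $j\ge m^2$, Cauchy's estimates give
\[
r_Q^j\sup_{T_Q}|\nabla^j(h/f)|\lesssim\frac{\omega_Q^mH_Q}{M_Q}+\delta^{-2}\big(a_Q(f)H_Q+a_Q(h)\big).
\]
The volume of $T_Q$ is comparable to $r_Q^{n+1}$, and $\chi(M_Q/\delta)=(\delta/M_Q)^{p+\beta}$. By Lemma \ref{carleson} and Proposition \ref{key},
\[
\int_{\bigcup T_Q}|\nabla^j(h/f)|^p\rho^{(j-s)p-1}dV
\lesssim\delta^{-p-\beta}\sum_Qe_\delta(Q)+\delta^{-2p}\sum_QK_Q
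\lesssim\Lambda\,\delta^{-p-\beta}.
\]

Compute the norm in \eqref{goal} with $m^2+m$ derivatives. On $\bigcup T_Q$, the last estimate handles the derivatives of order at least $m^2$. For those of lower order, Cauchy's estimates and $|h/f|\le|h|/\delta$ give the bound $C\delta^{-p}\int_{\B}|h|^p(1-|z|)^{(m-s)p-1}dV\lesssim\delta^{-p}$. They give the same bound on compact subsets of $\B$. Finitely many rotations of the image of $\bigcup T_Q$ cover the complement of a compact subset of $\B$, and \eqref{goal} follows.

\subsection{The lower bound $\delta^{-2}$}

It suffices to prove all lower bounds for small $\delta$. Ryll and Wojtaszczyk \cite{RW} constructed homogeneous polynomials $W_k$ of every degree $k$ with $\|W_k\|_\infty=1$ and with $L^2$ norms on the sphere bounded below. Their $L^p$ norms are then bounded below too, so $\|W_k\|_M\gtrsim\|W_k\|_{p,s}\gtrsim k^s$.

Hence there is a polynomial $g$ with $\|g\|_M=\frac12$ and $\|g\|_\infty\le\delta$. For $\delta\le\frac14$, the functions $f_\theta=2\delta+e^{i\theta}g$ satisfy $\|f_\theta\|_M\le1$ and $|f_\theta|\ge\delta$, and
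\[
\frac1{2\pi}\int_0^{2\pi}\frac{e^{-i\theta}}{f_\theta}\,d\theta=-\frac g{4\delta^2}.
\]
Therefore $\sup_\theta\|1/f_\theta\|_M\ge1/(8\delta^2)$.

\subsection{The lower bounds for $s\ge1+\kappa/p$}

Let $\varphi(z)=1-\sum z_j^2$. For $z=x+iy$,
\[
\varphi=1-|z|^2+2|y|^2-2i\,x\cdot y,
\]
so $\re\varphi\ge1-|z|$. For $a>0$ and $0<\lambda\le C$ put
\[
d\mu_\lambda=\lambda^{-a-\kappa}\,\mathbf 1_{\{|\varphi|\le\lambda\}}(1-|z|)^{a-1}dV .
\]
Up to constants, $|\varphi|\le\lambda$ means that $1-|z|$, $|y|^2$ and $|x\cdot y|$ are at most $\lambda$. Integrating in $|x|$, then in $y$, and then in $x/|x|$, we see that $\mu_\lambda(\B)\approx1$ and that
\[
\mu_\lambda\{z:|1-\langle z,\zeta\rangle|<r\}\lesssim r^{(n-1)/2},\qquad\zeta\in\partial\B,
\]
for $r\ge\lambda$. For $r<\lambda$ the same estimate follows from the trivial bound $C\lambda^{-a-\kappa}r^{n+a}$.

On $T_Q$, \eqref{tele} and H\"older's inequality give $|h|^p\lesssim H_{Q_0}^p+\sum_{S\supseteq Q}r_S^{-\beta_0}a_S(h)^p$, because $\beta_0>0$. Integrating, and using Lemma \ref{carleson} and rotations, we obtain
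\begin{equation}\label{trace}
\int|h|^pd\mu_\lambda\lesssim\|h\|_{p,s}^p .
\end{equation}

Let $N=1$ if $\beta_0>p$, and $N=\lfloor\frac12\log_2(1/\delta)\rfloor$ if $\beta_0=p$. Define
\[
f=\delta+g\circ\varphi,\qquad g(v)=N^{-1/p}\sum_{i=1}^N\frac{2^{-i}v}{2^{-i}+v}.
\]
In the right half-plane $\re g\ge0$ and $|g|\le1$. Hence $\delta\le|f|\le2$.

We claim that $\|f\|_M\le C$. If $N=1$ this is clear, since $g\circ\varphi$ is a fixed function holomorphic near $\overline{\B}$. Suppose that $\beta_0=p$. For $k\ge1$ and $\re v\ge0$,
\[
|g^{(k)}(v)|\lesssim N^{-1/p}\sum_{i=1}^N4^{-i}(2^{-i}+|v|)^{-k-1}.
\]
Consequently, for $2\le k\le m$,
\[
\sum_{l\le k}|\nabla^lf|\lesssim1+N^{-1/p}(|\varphi|+2^{-N})^{1-k}.
\]

Expand the derivatives of $fh$ of order at most $m$ by the Leibniz rule. Terms with more than $s$ derivatives on $h$ are controlled by Cauchy's estimates for $f$. Suppose that $j\le s$ derivatives fall on $h$, and put $k=m-j>s+2$. Cauchy's estimates for $h$, and \eqref{trace} with $a=(k-s)p$, give
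\[
\int_{|\varphi|\le\lambda}|\nabla^jh|^p(1-|z|)^{(m-s)p-1}dV
\lesssim\lambda^{(k-s)p+\kappa}\|h\|_{p,s}^p=\lambda^{(k-1)p}\|h\|_{p,s}^p .
\]
So, apart from the harmless term $1$, each of the $O(N)$ dyadic regions $|\varphi|+2^{-N}\approx\lambda$ contributes at most $CN^{-1}\|h\|_{p,s}^p$. This proves the claim.

Finally put $\lambda=\delta/g'(0)=\delta N^{1/p-1}$. For $|v|\le2^{-N-1}$ we have $|g(v)-g'(0)v|\le C2^N|v|^2$. Since $2^N\delta\to0$ as $\delta\to0$,
\[
\frac{\delta}{\delta+g(\lambda v)}\longrightarrow\frac1{1+v}\qquad\text{uniformly for }|v|\le\tfrac34 .
\]
For small $\delta$, Cauchy's estimates and the chain rule therefore give $|\nabla^m(1/f)|\gtrsim\delta^{-1}\lambda^{-m}$ on $\{|\varphi|\le\lambda/2\}$. Since $\mu_{\lambda/2}(\B)\approx1$ for $a=(m-s)p$,
\[
\|1/f\|_M^p\gtrsim\|1/f\|_{p,s}^p\gtrsim\delta^{-p}\lambda^{-\beta_0}\approx\Lambda\,\delta^{-p-\beta}.
\]
Dividing $f$ by a constant gives the remaining lower bounds. This completes the proof of Theorem \ref{main}, and with it that of Theorem \ref{DA}. \qed

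\begin{thebibliography}{99}

\bibitem{BM} G. Bourdaud and Y. Meyer, \emph{Fonctions qui op\`erent sur les espaces de Sobolev}, J. Funct. Anal. \textbf{97} (1991), 351--360.

\bibitem{CHZ} G. Cao, L. He and S. Zhang, \emph{The critical dimension for the reciprocal problem in the Drury--Arveson space}, arXiv:2612.28532.

\bibitem{CHZhu} G. Cao, L. He and K. Zhu, \emph{Spectral theory of multiplication operators on Hardy--Sobolev spaces}, J. Funct. Anal. \textbf{275} (2018), 1259--1279.

\bibitem{Car} L. Carleson, \emph{Interpolations by bounded analytic functions and the corona problem}, Ann. of Math. \textbf{76} (1962), 547--559.

\bibitem{CSW} \c{S}. Costea, E. T. Sawyer and B. D. Wick, \emph{The corona theorem for the Drury--Arveson Hardy space and other holomorphic Besov--Sobolev spaces on the unit ball in $\mathbb C^n$}, Anal. PDE \textbf{4} (2011), 499--550.

\bibitem{FX} Q. Fang and J. Xia, \emph{Corrigendum to ``Multipliers and essential norm on the Drury--Arveson space''}, Proc. Amer. Math. Soc. \textbf{141} (2013), 363--368.

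\bibitem{HK} T. Hyt\"onen and A. Kairema, \emph{Systems of dyadic cubes in a doubling metric space}, Colloq. Math. \textbf{126} (2012), 1--33.

\bibitem{Nik} N. Nikolski, \emph{In search of the invisible spectrum}, Ann. Inst. Fourier \textbf{49} (1999), 1925--1998.

\bibitem{OF} J. M. Ortega and J. F\`abrega, \emph{Pointwise multipliers and decomposition theorems in analytic Besov spaces}, Math. Z. \textbf{235} (2000), 53--81.

\bibitem{RS} S. Richter and J. Sunkes, \emph{Hankel operators, invariant subspaces, and cyclic vectors in the Drury--Arveson space}, Proc. Amer. Math. Soc. \textbf{144} (2016), 2575--2586.

\bibitem{RW} J. Ryll and P. Wojtaszczyk, \emph{On homogeneous polynomials on a complex ball}, Trans. Amer. Math. Soc. \textbf{276} (1983), 107--116.

\bibitem{ZZ} R. Zhao and K. Zhu, \emph{Theory of Bergman spaces in the unit ball of $\mathbb C^n$}, M\'em. Soc. Math. Fr. \textbf{115} (2008).

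\end{thebibliography}
\end{document}
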